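\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Growth of power classes over fields with almost small absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic zero with infinitely many extensions of some fixed degree.
We show that the orders of the groups $E^\times/(E^\times)^n$, for $E/F$ finite,
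can be bounded by $n^{\varepsilon[E:F]}$ for any given $\varepsilon>0$, but never by $n^{o([E:F])}$.
We also determine all possible rates of growth of the exponent, up to constant factors.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper measures the distance between two finiteness conditions on a field $F$:
\begin{enumerate}
\item[$\mathrm{(F1)}$] $F$ is {\em bounded}: in each degree, it has only finitely many extensions.
\item[$\mathrm{(F2)}$] The group $E^\times/(E^\times)^n$ is finite whenever $E/F$ is finite and $n\in\N$.
\end{enumerate}
The conditions go back to Serre \cite[Ch.~III \S4]{Serre}.
They occur as hypotheses of finiteness theorems in Galois cohomology, see \cite{Rapinchuk},
and in the model theory of fields, see the introduction of \cite{FehmJahnke}.
Until Section \ref{sec:char}, {\em all fields are of characteristic zero}, apart from coefficient fields of modules.

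Condition (F1) implies (F2).
Fehm and Jahnke \cite[Thms.~1.1, 1.2]{FehmJahnke} proved that (F2) is not preserved under elementary equivalence,
and that (F1) can fail even if (F2) holds for all $F^*\equiv F$.
The latter hypothesis says that $|E^\times/(E^\times)^n|$ has some bound in terms of $n$ and $m=[E:F]$.
The estimate behind their example has an exponent larger than $(m!)^2$, see \cite[Lemma 4.2]{FehmJahnke},
whereas for the bounded field $\Q_p$ the exponent is linear in $m$.
This leaves open which bounds are strong enough to imply (F1). We give the exact answer:

\begin{Theorem}\label{thm:threshold}
Let $f:\N\to[0,\infty)$ be non-decreasing. There is a field $F$ that does not satisfy $\mathrm{(F1)}$ and has
\begin{equation}\label{eq:bound}
 |E^\times/(E^\times)^n|\leq n^{f([E:F])}\quad\mbox{for all finite $E/F$ and all $n\in\N$}
\end{equation}
if and only if $\liminf_{m\to\infty}f(m)/m>0$.
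\end{Theorem}

Each direction follows from a more precise statement. For a prime $p$ put
$$
 d_p(E)=\dim_{\F_p}E^\times/(E^\times)^p,\qquad
 \rho_{F,p}(m)=\sup\{d_p(E):[E:F]\leq m\}\in\Z_{\geq0}\cup\{\infty\}.
$$

\begin{Theorem}\label{thm:gap}
Let $F$ satisfy $\mathrm{(F2)}$. For every prime $p$, either $\rho_{F,p}$ is bounded, or
$\liminf_{m\to\infty}\rho_{F,p}(m)/m>0$.
If $\rho_{F,2}$ is bounded, then $F$ satisfies $\mathrm{(F1)}$.
\end{Theorem}

Call $f:\N\to[0,\infty]$ {\em admissible} if $f(m)/m$ is non-decreasing and not identically zero.

\begin{Theorem}\label{thm:growth}
\leavevmode
\begin{enumerate}
\item For every admissible $f$ there is a field $F$ that satisfies $\mathrm{(F2)}$ but not $\mathrm{(F1)}$,
such that for every prime $p$ we have $\rho_{F,p}\leq f$ and
$$
 \rho_{F,p}(m)\geq\left(1-\tfrac2m\right)f(m)-10\quad\mbox{for all }m\geq5.
$$
It has infinitely many extensions of each degree $m\geq5$ with $f(m)\geq9$.
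\item Conversely, if $F$ satisfies $\mathrm{(F2)}$ and $\rho_{F,p}$ is unbounded,
then there are an admissible $f$ and $c>0$ with $cf(m)\leq\rho_{F,p}(m)\leq f(m)$ for all large $m$.
\end{enumerate}
\end{Theorem}

\noindent
Part (1) contains both theorems of Fehm and Jahnke: the first is the case where $f$ takes the value $\infty$,
and the second is the case where it does not.
It also yields the precise degrees in which (F2) can first fail for some $F^*\equiv F$ (Proposition \ref{prop:elementary}).
Finally, once the growth is linear, even the exact structure of all the power class groups does not decide (F1):

\begin{Theorem}\label{thm:Schreier}
There is a field $F$ that does not satisfy $\mathrm{(F1)}$ and has
$E^\times/(E^\times)^n\cong(\Z/n\Z)^{[E:F]+1}$ for all finite $E/F$ and all $n\in\N$.
The same formula holds over some field that satisfies $\mathrm{(F1)}$.
\end{Theorem}

\noindent
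Our constructions follow the plan of \cite{FehmJahnke}:
the universal Frattini cover of a product of perfect groups is realized as an absolute Galois group.
What is new is the choice of the groups, and that we estimate the cohomology of simple modules in place of numbers of generators.
Theorem \ref{thm:gap} needs arithmetic, since its analogue for profinite groups is false.
We prove it with valuations and Kummer theory on the Jacobian of a quotient of a Fermat curve.
It is related to the Tits alternative for maximal pro-$p$ Galois groups \cite{Ware92, Quadrelli},
which however produces closed free subgroups and gives no rate of growth.
Theorem \ref{thm:growth}(2) relies on the recent preprint \cite{Pstragowski}, in which Pstr\k{a}gowski proves the elementary type conjecture.
That result would also give the first assertion of Theorem \ref{thm:gap}, but we use it for nothing except Theorem \ref{thm:growth}(2).

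\section{Translation to cohomology}

\noindent
We first express the numbers $d_p$ through the absolute Galois group and collect the tools for estimating them.
A {\em module} of a profinite group $G$ is a finite-dimensional $\F_p$-vector space $M$, for some prime $p$, with a continuous linear action of $G$.
We write $h^i(G,M)=\dim_{\F_p}H^i(G,M)$ and $r_p(G)=h^1(G,\F_p)$.
Subgroups are closed, homomorphisms are continuous, and a {\em section} is a quotient of a subgroup.

\begin{Lemma}\label{lem:Kummer}
Let $E$ be a field and $p$ a prime.
\begin{enumerate}
\item For $x\geq0$, we have $|E^\times/(E^\times)^n|\leq n^x$ for all $n$ if and only if $d_\ell(E)\leq x$ for all primes $\ell$.
Likewise, all $E^\times/(E^\times)^n$ are finite if and only if all $d_\ell(E)$ are.
\item If $\mu_p\subseteq E$, then $d_p(E)=r_p(G_E)$. In general, both numbers are at most $d_p(E(\mu_p))$.
\item Let $\mu_p\subseteq E$. If $E'/E$ is finite, then $d_p(E')\geq d_p(E)-\log_p[E':E]$.
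If $E'/E$ is Galois with procyclic group, then $d_p(E')\geq d_p(E)-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) holds because $(E^\times)^k/(E^\times)^{k\ell}$ is a quotient of $E^\times/(E^\times)^\ell$.
(2) follows from $E^\times/(E^\times)^p\cong H^1(G_E,\mu_p)$ and the injectivity of restriction to a subgroup of index prime to $p$.
For (3), the kernel of $E^\times/(E^\times)^p\to E'^\times/(E'^\times)^p$ is dual to the Galois group of the maximal abelian subextension of $E'/E$ of exponent $p$.
\end{proof}

If $H\leq G$ is open, then Shapiro's lemma and the long exact cohomology sequence give
\begin{equation}\label{eq:Shapiro}
 r_p(H)=h^1(G,\F_p[G/H])\leq\sum_V h^1(G,V),
\end{equation}
where $V$ runs over the composition factors of $\F_p[G/H]$, with multiplicities.
The following standard facts will control the right hand side.
Recall that the Frattini subgroup $\Phi(G)$ is pronilpotent \cite[\S22.1]{FJ}.

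\begin{Lemma}\label{lem:nilpotent}
Let $N\lhd G$ be pronilpotent and let $V$ be a simple $G$-module.
\begin{enumerate}
\item If $N$ acts non-trivially on $V$, then $h^1(G,V)=0$.
\item If $N$ acts trivially and $N\leq\Phi(G)$, then $h^1(G,V)=h^1(G/N,V)$.
\item If $N$ acts trivially and $G=N\rtimes Q$, then $h^1(G,V)=h^1(Q,V)+\dim\Hom_G(N,V)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $p$ be the characteristic of $V$ and write $N=N_p\times N'$, with $N_p$ pro-$p$ and $N'$ of order prime to $p$.
Both factors are normal in $G$. As $V^{N_p}\neq0$, the group $N_p$ acts trivially. So $N'$ does not, and $V^{N'}=0$.
Since also $H^1(N',V)=0$, inflation-restriction gives the claim.

For (2) and (3) we use the exact sequence
$$
 0\to H^1(G/N,V)\to H^1(G,V)\to\Hom_G(N,V).
$$
In (2), suppose that a cocycle $z$ is non-zero on $N$. Then $z(N)=V$, so the subgroup $G_0=\{g:z(g)=0\}$ satisfies $NG_0=G$.
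Hence $G_0=G$, which is absurd. Thus the last map is zero.
In (3) it is onto, because $\varphi\in\Hom_G(N,V)$ extends to the cocycle $xy\mapsto\varphi(x)$, where $x\in N$, $y\in Q$.
\end{proof}

The next lemma locates the failure of (F1), cf.~\cite[Remark 2.8]{FehmJahnke}.

\begin{Lemma}\label{lem:simple}
Suppose that $F$ satisfies $\mathrm{(F2)}$ and has infinitely many extensions of degree $m$.
Then $m\geq5$, and $\rho_{F,2}$ is unbounded.
\end{Lemma}

\begin{proof}
Consider the pairs $(U,S)$, with $U\leq G_F$ open and $S$ a section of the symmetric group $S_m$,
such that there are infinitely many $N\lhd U$ with $U/N\cong S$.
Such a pair exists, since the open subgroups of index $m$ in $G_F$ have infinitely many normal cores. Choose one with $|S|$ minimal.

Suppose that $S$ has a normal subgroup $S'\neq1,S$. Then each $N$ lies in some $N'\lhd U$ with $U/N'\cong S/S'$ and $N'/N\cong S'$.
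By minimality there are only finitely many $N'$. So one of them belongs to infinitely many $N$, and $(N',S')$ contradicts minimality.
Thus $S$ is simple. It is non-abelian, because all $r_p(U)$ are finite by Lemma \ref{lem:Kummer}(2).
Hence $m\geq5$, and $U$ maps onto $S^k$ for every $k$.
By the Feit--Thompson theorem, $S^k$ contains $(\Z/2\Z)^k$. The preimage of this subgroup is $G_E$ for a finite extension $E/F$ with $d_2(E)\geq k$.
\end{proof}

\section{Constructing projective groups}

\noindent
Our groups are built from the alternating groups $A_n$, whose first cohomology is small.
A bound of the following kind, with a better constant, is due to Guralnick and Kimmerle \cite{GK}, see also \cite[Thm.~6.1]{GKKL}.
We include a short proof.

\begin{Lemma}\label{lem:An}
If $n\geq5$ and $V$ is a simple $A_n$-module, then $h^1(A_n,V)\leq\frac9n\dim V$.
\end{Lemma}

\begin{proof}
As $A_n$ is perfect, we may assume that $V$ is non-trivial.
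As $A_n$ has two generators, $h^1(A_n,V)\leq\dim V$, so we may also assume that $n>9$.
Let $p$ be the characteristic of $V$, and let $x$ be the permutation $i\mapsto i+1$ of $\Z/n\Z$.
If $p$ is odd, choose $t$ prime to $n$ with $\frac n2-2\leq t<\frac n2$, and let $c$ be the transposition $(0,t)$.
If $p=2$, let $t=\lfloor\frac{n-1}3\rfloor$, and let $c$ be the $3$-cycle $(0,t,2t+1)$.
Put $c_i=x^icx^{-i}$. In both cases $t\geq\frac{n-3}3$, and $c_0,\dots,c_{t-1}$ have disjoint supports.
All the $c_i$ together generate a transitive group, and a transitive group generated by transpositions or by $3$-cycles contains $A_n$.
So $Q=\langle c,x\rangle$ is $A_n$ or $S_n$.
The module $W={\rm Ind}_{A_n}^QV$ satisfies $W^Q=0$ and $h^1(Q,W)=h^1(A_n,V)$.

Let $T=\langle c_0,\dots,c_{t-1}\rangle$, and for $0\leq i<t$ let $T_i$ be the subgroup obtained by omitting the generator $c_i$.
Since $p\nmid|T|$, every class in $H^1(Q,W)$ is represented by a cocycle $z$ that vanishes on $T$.
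Such a $z$ is determined by $z(x)$, and the relations $c_ix=xc_{i-1}$ for $1\leq i<t$ show that $z(x)\in W^{T_0}$.
The coboundaries that vanish on $T$ form a space isomorphic to $W^T$. Hence
$$
 h^1(Q,W)\leq\dim W^{T_0}-\dim W^T.
$$
Now $W^{T_i}=W^T\oplus W_i$ with $W_i=(c_i-1)W^{T_i}$.
The sum of the $W_i$ is direct, as $c_i-1$ is injective on $W_i$ and kills $W_j$ for $j\neq i$.
The $T_i$ are conjugate in $S_n$, and each is centralized by a transposition, so they are conjugate under $A_n$.
Therefore the $W_i$ have equal dimensions, and
$$
 h^1(Q,W)\leq\dim W_0\leq\frac{\dim W}t\leq\frac{6}{n-3}\dim V\leq\frac9n\dim V.\qedhere
$$
\end{proof}

For $n\geq5$ and $d\geq0$ let $I_n\subseteq\hat\Z^n$ be the group of vectors with coordinate sum zero, and put
$$
 \Gamma_{n,d}=I_n^d\rtimes A_n,\qquad\lambda(n,d)=\frac9n+\frac d{n-2}.
$$
Like the groups in \cite[Lemma 3.6]{FehmJahnke}, this is the commutator subgroup of a wreath product,
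here taken for the natural action in place of the regular one.

\begin{Lemma}\label{lem:Gamma}
Let $\Gamma=\Gamma_{n,d}$.
\begin{enumerate}
\item $\Gamma$ is perfect, and each of its non-trivial quotients maps onto $A_n$.
\item $\Gamma$ has an open subgroup of index $n$ that maps onto $\hat\Z^d$.
\item $h^1(\Gamma,M)\leq\lambda(n,d)\dim M$ for every $\Gamma$-module $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $B=I_n^d$. For each $p$, the $A_n$-module $I_n/pI_n$ has a unique maximal submodule.
The quotient $D_p$, the fully deleted permutation module, is absolutely simple of dimension at least $n-2$, see \cite[\S5.3]{KL}.

(1) By the above, $B$ has no non-zero quotient with trivial action, so $\Gamma$ is perfect.
If $N\lhd\Gamma$ is not contained in $B$, then $NB=\Gamma$, so $\Gamma/N$ is abelian and hence trivial.

(2) The last coordinate defines an epimorphism $B\rtimes A_{n-1}\to\hat\Z^d$.

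(3) We may assume that $M$ is simple, say of characteristic $p$, and by Lemma \ref{lem:nilpotent}(1) that $B$ acts trivially.
The space $\Hom_\Gamma(B,M)$ has dimension $d$ if $M\cong D_p$, and is zero otherwise.
Now apply Lemma \ref{lem:nilpotent}(3) and Lemma \ref{lem:An}.
\end{proof}

Every profinite group $\Pi$ has a {\em universal Frattini cover}. This is a projective profinite group $G$
with an epimorphism $G\to\Pi$ whose kernel lies in $\Phi(G)$, see \cite[22.6.1]{FJ}.

\begin{Lemma}\label{lem:cover}
Let $\Pi$ be a direct product of groups of the form $\Gamma_{n,d}$, let $G$ be its universal Frattini cover,
and let $V$ be a simple $G$-module with $h^1(G,V)\neq0$.
Then $\Pi$ has a factor $\Gamma_{n,d}$ such that $A_n$ is a section of the image of $G$ in ${\rm GL}(V)$ and $h^1(G,V)\leq\lambda(n,d)\dim V$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:nilpotent}, $V$ is a $\Pi$-module and $h^1(G,V)=h^1(\Pi,V)$.
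Since $\Pi$ is perfect, $V$ is non-trivial, so some factor $\Gamma=\Gamma_{n,d}$ acts non-trivially.
Then $V^\Gamma=0$, so the restriction $H^1(\Pi,V)\to H^1(\Gamma,V)$ is injective.
Both claims now follow from Lemma \ref{lem:Gamma}.
\end{proof}

\begin{Proposition}\label{prop:group}
For every admissible $f$ there is a projective profinite group $G$ with the following properties, for every prime $p$:
\begin{enumerate}
\item If $H\leq G$ is open of index $m$, then $r_p(H)$ is finite and at most $f(m)$.
\item If $m\geq5$ and $d$ is an integer with $0\leq d\leq(1-\frac2m)(f(m)-9)$,
then $G$ has infinitely many open subgroups $H$ of index $m$ with $r_p(H)\geq d$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Pi$ be the product of $\aleph_0$ copies of $\Gamma_{n,d}$ for each pair $n\geq5$, $d\geq0$ with $\lambda(n,d)\leq f(n)/n$,
and let $G$ be its universal Frattini cover.
The upper bound on $d$ in (2) is equivalent to $\lambda(m,d)\leq f(m)/m$, so (2) follows from Lemma \ref{lem:Gamma}(2).

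For (1), let $V$ be a composition factor of $\F_p[G/H]$ with $h^1(G,V)\neq0$, and take $\Gamma_{n,d}$ as in Lemma \ref{lem:cover}.
Since $G$ acts on $\F_p[G/H]$ through $S_m$, the group $A_n$ is a section of $S_m$, so $n\leq m$. Thus $h^1(G,V)$ is finite and
$$
 \frac{h^1(G,V)}{\dim V}\leq\lambda(n,d)\leq\frac{f(n)}n\leq\frac{f(m)}m.
$$
The dimensions of the composition factors add up to $m$, so (\ref{eq:Shapiro}) gives the claim.
\end{proof}

\begin{Proposition}\label{prop:Schreier}
There is a projective profinite group $G$ that maps onto $A_9^{\aleph_0}$ and satisfies
$r_p(H)=(G:H)+1$ for all open $H\leq G$ and all primes $p$.
\end{Proposition}

\begin{proof}
Write $\chi=h^1-h^0$. We construct projective groups $G_i$ and epimorphisms $G_{i+1}\to G_i$
such that $\chi(G_i,V)\leq\dim V$ for every simple $G_i$-module $V$, with equality if $i\geq1$ and $V$ comes from $G_{i-1}$.
Since $\Gamma_{9,0}=A_9$ and $\lambda(9,0)=1$, Lemma \ref{lem:cover} allows us to take for $G_0$ the universal Frattini cover of $A_9^{\aleph_0}$.

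Given $G_i$, let $V$ run over the isomorphism classes of simple $G_i$-modules of all characteristics, and put
$$
 a_V=\frac{\dim V-\chi(G_i,V)}{\dim\End_{G_i}(V)},\qquad B=\prod_VV^{a_V}.
$$
Here $a_V$ is a non-negative integer, since $V$ and its cohomology groups are vector spaces over the field $\End_{G_i}(V)$.
Let $G_{i+1}$ be the universal Frattini cover of $B\rtimes G_i$, and let $V$ be a simple $G_{i+1}$-module.
If $V$ does not come from $G_i$, then $h^1(G_{i+1},V)=0$ by Lemma \ref{lem:nilpotent}(1),(2).
If it does, then Lemma \ref{lem:nilpotent}(2),(3) gives
$$
 \chi(G_{i+1},V)=\chi(G_i,V)+a_V\dim\End_{G_i}(V)=\dim V.
$$

Let $G=\varprojlim G_i$. The cohomology of $G$ is the direct limit of that of the $G_i$.
So $G$ has cohomological dimension at most $1$, that is, $G$ is projective.
Moreover, inflation is injective on $H^1$, so $\chi(G,V)=\dim V$ for every simple $G$-module $V$.
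As $H^2$ vanishes, $\chi(G,-)$ is additive in short exact sequences. Therefore
$r_p(H)-1=\chi(G,\F_p[G/H])=(G:H)$.
\end{proof}

\section{Constructing fields}

\noindent
As in \cite{FehmJahnke}, we pass from groups to fields by a theorem of Lubotzky and van den Dries \cite[23.1.2]{FJ}:

\begin{Fact}\label{fact:LvdD}
If $G$ is a projective profinite group, then every field has a perfect pseudo-algebraically closed extension $F$ with $G_F\cong G$.
\end{Fact}

\begin{proof}[Proof of Theorem \ref{thm:growth}(1)]
Choose $F\supseteq\mathbb{C}$ such that $G_F$ is the group of Proposition \ref{prop:group}.
Then $d_p(E)=r_p(G_E)$ for all finite $E/F$. Hence $F$ satisfies (F2), and $\rho_{F,p}\leq f$ because $f$ is non-decreasing.
Let $m\geq5$. If $f(m)<9$, the lower bound is trivial.
If $f(m)\geq9$, then Proposition \ref{prop:group}(2) provides infinitely many extensions of degree $m$ and shows that
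$$
 \rho_{F,p}(m)\geq\left(1-\tfrac2m\right)(f(m)-9)-1\geq\left(1-\tfrac2m\right)f(m)-10.
$$
This case occurs for all large $m$, so (F1) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Schreier}]
Choose $F\supseteq\mathbb{C}$ such that $G_F$ is either the group of Proposition \ref{prop:Schreier} or the free profinite group of rank $2$.
Then (F1) fails in the first case and holds in the second.
In both cases, if $E/F$ is finite, then $G_E$ is projective with $r_p(G_E)=[E:F]+1$ for all $p$.
So its maximal pro-$p$ quotient is free of this rank, and
$E^\times/(E^\times)^n\cong\Hom(G_E,\Z/n\Z)\cong(\Z/n\Z)^{[E:F]+1}$.
\end{proof}

Let us say that (F2) {\em fails in degree $m$} for a field if it has an extension $E$ of degree $m$ with $E^\times/(E^\times)^n$ infinite for some $n$.

\begin{Proposition}\label{prop:elementary}
If $F$ satisfies $\mathrm{(F2)}$ and $F^*\equiv F$, then $\mathrm{(F2)}$ does not fail for $F^*$ in any degree $m\leq4$.
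For every $m_0\geq5$ there is a field $F$ satisfying $\mathrm{(F2)}$ such that $m_0$ is the least degree in which $\mathrm{(F2)}$ fails for some $F^*\equiv F$.
\end{Proposition}

\begin{proof}
For fixed $p,m,k$, the condition $\rho_{F,p}(m)\leq k$ is a first-order property of $F$, cf.~\cite[Prop.~2.7]{FehmJahnke}.
So $\rho_{F^*,p}=\rho_{F,p}$. Lemma \ref{lem:simple} gives $\rho_{F,p}(4)<\infty$, which proves the first claim.
For the second, apply Theorem \ref{thm:growth}(1) with $f(m)=0$ for $m<m_0$ and $f(m)=\infty$ for $m\geq m_0$.
Then (F2) fails for no $F^*\equiv F$ in a degree below $m_0$, and $F$ has extensions $E_k$ of degree $m_0$ with $d_2(E_k)\geq k$.
A non-principal ultraproduct of the $E_k$ has infinitely many square classes, and has degree $m_0$ over an ultrapower of $F$.
\end{proof}

\begin{Remark}
The fields $F$ constructed in this section are pseudo-algebraically closed.
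Replacing $F$ by the power series field $F((\Q))$, which has the same absolute Galois group, gives henselian examples, as in \cite[Prop.~5.1]{FehmJahnke}.
\end{Remark}

\section{Fields of sublinear growth}
\label{sec:gap}

\noindent
We now show that the linear growth obtained above cannot be lowered.
In this section and the next, $p$ is a fixed prime and {\em $d_p(E)$ is finite for every finite extension $E/F$}.
Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$.
If $E$ and $K$ are finite over $F$, then $d_p(EK(\mu_p))\geq d_p(E)-\log_p[K:F]$ by Lemma \ref{lem:Kummer}.
So $\rho_{F,p}$ is bounded if and only if $\rho_{K,p}$ is.

We need one result from the theory of rigid elements, developed by Ware \cite{Ware81}, Arason--Elman--Jacob \cite{AEJ} and Hwang--Jacob \cite{HJ}.
It is the case $T=(L^\times)^p$ of the Main Theorem of \cite{Efrat}.

\begin{Fact}\label{fact:rigid}
Let $L$ be a field of characteristic different from $p$ with $-1\in(L^\times)^p$.
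Suppose that the symbol $\{x,y\}\in K_2^M(L)$ is non-zero whenever $x,y$ are linearly independent in $L^\times/(L^\times)^p$.
Then $L$ has a valuation whose value group $\Delta$ satisfies $\dim\Delta/p\Delta\geq d_p(L)-1$.
\end{Fact}

\begin{Lemma}\label{lem:nonrigid}
Let $L/F$ be algebraic with $\mu_q\subseteq L$ and $d_p(F)+2\leq d_p(L)<\infty$.
Then there is $a\in L\setminus\{0,1\}$ such that $a$ and $1-a$ are linearly independent in $L^\times/(L^\times)^p$.
\end{Lemma}

\begin{proof}
Otherwise $\{x,y\}\mapsto x\wedge y$ defines a homomorphism from $K_2^M(L)$ to the exterior square of $L^\times/(L^\times)^p$, so Fact \ref{fact:rigid} applies.
We obtain a valuation whose value group $\Delta$ contains $d_p(F)+1$ elements that are independent modulo $p\Delta$.
Let $\Delta_0$ be the value group of $F$, and let $\Delta_1$ be generated by $\Delta_0$ and these elements.
As $L/F$ is algebraic, $(\Delta_1:\Delta_0)$ is finite. As $\Delta_1$ is torsion-free, this index equals $(p\Delta_1:p\Delta_0)$.
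Computing $(\Delta_1:p\Delta_0)$ in two ways, we reach the contradiction
$$
 p^{d_p(F)+1}\leq(\Delta_1:p\Delta_1)=(\Delta_0:p\Delta_0)\leq p^{d_p(F)}.\qedhere
$$
\end{proof}

Linear growth will be found in a $\Z_p$-extension of a field $K$. We denote its layer of degree $p^j$ by $K_j$.
The next two lemmas use standard arguments on the Galois module structure of power classes, which is studied in detail in \cite{MSS}.

\begin{Lemma}\label{lem:radical}
Let $\mu_{p^\infty}\subseteq K$, and let $a$ and $1-a$ be linearly independent in $K^\times/(K^\times)^p$.
Then the fields $K_j=K(a^{1/p^j})$ form a $\Z_p$-extension with $d_p(K_j)\geq p^j$ for all $j$.
\end{Lemma}

\begin{proof}
By Kummer theory, $K_j/K$ is cyclic of degree $p^j$, say with generator $\gamma$, and $1-a$ is not a $p$-th power in $K_j$.
On $K_j^\times/(K_j^\times)^p$ the operator $\gamma-1$ is nilpotent, and $(\gamma-1)^{p^j-1}=1+\gamma+\dots+\gamma^{p^j-1}$ is the norm.
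The norm of $1-a^{1/p^j}$ is $1-a$. So $(\gamma-1)^{p^j-1}\neq0$, and the dimension is at least $p^j$.
\end{proof}

\begin{Lemma}\label{lem:Iwasawa}
Let $\mu_p\subseteq K$, and let $L/K$ be a $\Z_p$-extension with $d_p(L)=\infty$. Then $d_p(K_j)\geq p^j$ for all $j$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be a topological generator of ${\rm Gal}(L/K)$. The operator $\gamma-1$ is locally nilpotent on the infinite-dimensional space $H^1(G_L,\F_p)$.
The kernels of its powers therefore increase strictly as long as they are finite-dimensional.
So the kernel of $(\gamma-1)^{p^j}=\gamma^{p^j}-1$ has dimension at least $p^j$.
Restriction maps $H^1(G_{K_j},\F_p)$ onto this kernel, because $H^2(\Z_p,\F_p)=0$.
\end{proof}

Write $E_\infty=E(\mu_{p^\infty})$, and let $\theta:G_F\to\Z_p^\times$ be the cyclotomic character.
It remains to treat the case where $F$ has too few roots of unity for Lemma \ref{lem:radical},
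while the fields $E_\infty$ have too few power classes for Lemma \ref{lem:Iwasawa}.
Here we compare the Galois actions on roots of unity and on a Tate module, a type of argument familiar from \cite{KatzLang}.

\begin{Lemma}\label{lem:Jacobian}
Suppose that $\mu_q\subseteq F$, that $F_\infty/F$ is infinite, and that $d_p(E_\infty)<\infty$ for every finite $E/F$.
Then $\rho_{F,p}$ is bounded.
\end{Lemma}

\begin{proof}
{\em Step 1.} We claim that for every finite $E/F$ there is an open subgroup $U_E\leq G_E$
such that every homomorphism $h$ from $G_{E_\infty}$ to a finite-dimensional $\Q_p$-vector space satisfies
\begin{equation}\label{eq:weight}
 h(\sigma\tau\sigma^{-1})=\theta(\sigma)h(\tau)\quad\mbox{for all }\sigma\in U_E,\ \tau\in G_{E_\infty}.
\end{equation}
Indeed, let $E'\subseteq E_\infty$ be a finite extension of $E$ that contains representatives of $E_\infty^\times/(E_\infty^\times)^p$, and put $U_E=G_{E'}$.
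Then $E_\infty^\times=E'^\times(E_\infty^\times)^{p^j}$ for all $j$.
As $h$ has compact image, we may assume that it takes values in $\Z_p$.
After identifying $\Z/p^j\Z$ with $\mu_{p^j}$, Kummer theory shows that $h$ modulo $p^j$ has the form $\tau\mapsto\tau(\beta)/\beta$ with $\beta^{p^j}\in E'^\times$.
For $\sigma\in U_E$ we have $\sigma^{-1}(\beta)/\beta\in\mu_{p^j}\subseteq E_\infty$,
hence $\sigma\tau\sigma^{-1}(\beta)/\beta=\sigma(\tau(\beta)/\beta)$. This proves (\ref{eq:weight}).

\smallskip
{\em Step 2.} Let $C$ be the smooth projective model of the curve
$$
 y^q=x(1-x)
$$
over $F$, let $J$ be its Jacobian, and let $V=T_pJ\otimes_{\Z_p}\Q_p$.
By the Riemann--Hurwitz formula, the genus of $C$ is $g=(p-1)/2$ for odd $p$, and $g=1$ for $p=2$.
So $\dim V=2g$ is the degree of $k=\Q_p(\mu_q)$ over $\Q_p$.
Let $\delta$ be the automorphism of $C$ that multiplies $y$ by a primitive $q$-th root of unity.
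The quotient of $C$ by $\delta^{q/p}$ has genus $0$, so $\sum_{i=0}^{p-1}\delta^{iq/p}=0$ on $J$.
In other words, $\delta$ is a root of the $q$-th cyclotomic polynomial, which is irreducible over $\Q_p$.
This makes $V$ a one-dimensional $k$-vector space.
Since $\delta$ is defined over $F$, the group $G_F$ acts on $V$ through a character $\psi:G_F\to\mathcal{O}_k^\times$.
The Weil pairing gives
\begin{equation}\label{eq:det}
 {\det}_{\Q_p}(\sigma|V)=\theta(\sigma)^g\quad\mbox{for all }\sigma\in G_F.
\end{equation}

The homomorphism $\log\circ\,\psi:G_{F_\infty}\to k$ is invariant under conjugation by $G_F$, and $\theta$ is non-trivial on $U_F$.
So it vanishes by (\ref{eq:weight}), which means that $\psi(G_{F_\infty})$ is finite.
Passing to a finite extension of $F$ affects neither the hypotheses nor the conclusion of the lemma.
We may therefore assume that {\em $G_{F_\infty}$ acts trivially on $V$}.

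\smallskip
{\em Step 3.} Suppose that $d_p(E)\geq d_p(F)+3$ for some finite $E/F$.
As $E_\infty/E$ is procyclic, Lemmas \ref{lem:Kummer}(3) and \ref{lem:nonrigid} give $a\in E_\infty$ such that $a$ and $1-a$ are independent in $E_\infty^\times/(E_\infty^\times)^p$.
Choose $b$ with $b^q=a(1-a)$ and put $K=E(a,b)$.
The extension $K_\infty=E_\infty(b)$ of $E_\infty$ is cyclic, and its subextension of degree $p$ is generated by a $p$-th root of $a(1-a)$.
Hence $1-a$ is not a $p$-th power in $K_\infty$.

Let $D$ be the divisor $(a,b)-(0,0)$ on $C$, and let $P\in J(K)$ be its class. We claim that $P\notin pJ(K_\infty)$.
The function $u=1-x$ has a single zero, of order $q$, and its poles have order $p$. So $\dv(u)=pZ$ for an $F$-rational divisor $Z$, which is disjoint from $D$.
Suppose that $P\in pJ(K_\infty)$. Since $C$ has a rational point, we can then write $D=pD'+\dv(w)$,
with $w\in K_\infty(C)^\times$ and a $K_\infty$-rational divisor $D'$.
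Moving $D'$ in its class, we may assume that it is disjoint from $Z$. Weil reciprocity gives
$$
 1-a=u(D)=u(D')^p\,u(\dv(w))=u(D')^p\,w(Z)^p\in(K_\infty^\times)^p,
$$
which is false. This proves the claim.

\smallskip
{\em Step 4.} Choose $P_j\in J(\overline F)$ with $P_0=P$ and $pP_{j+1}=P_j$.
Then $\sigma\mapsto(\sigma P_j-P_j)_j$ is a cocycle $G_K\to T_pJ\subseteq V$.
By Step 2, its restriction $h$ to $G_{K_\infty}$ is a homomorphism, and the cocycle identity gives
$$
 h(\sigma\tau\sigma^{-1})=\psi(\sigma)h(\tau)\quad\mbox{for all }\sigma\in G_K,\ \tau\in G_{K_\infty}.
$$
By Step 3, $P_1\notin J(K_\infty)$, so $h\neq0$.
Comparison with (\ref{eq:weight}) shows that $\psi=\theta$ on $U_K$.
By (\ref{eq:det}), we then have $\theta^{2g}=\theta^g$ on $U_K$.
So $\theta$ has finite image, contrary to the assumption that $F_\infty/F$ is infinite.
Hence $d_p(E)\leq d_p(F)+2$ for all finite $E/F$.
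\end{proof}

\begin{Proposition}\label{prop:tower}
If $\rho_{F,p}$ is unbounded, then some finite extension $K$ of $F$ has a $\Z_p$-extension with $d_p(K_j)\geq p^j$ for all $j$.
\end{Proposition}

\begin{proof}
We may assume that $\mu_q\subseteq F$. Then $\theta(G_F)\leq1+q\Z_p$ is either trivial or isomorphic to $\Z_p$.
In the first case, choose $K$ with $d_p(K)\geq d_p(F)+2$ and apply Lemmas \ref{lem:nonrigid} and \ref{lem:radical}.
In the second case, Lemma \ref{lem:Jacobian} gives a finite $K/F$ with $d_p(K_\infty)=\infty$, and Lemma \ref{lem:Iwasawa} applies to $K_\infty/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $\rho_{F,p}$ is unbounded and $K$ is as in Proposition \ref{prop:tower}, then $\rho_{F,p}(m)\geq m/(p[K:F])$ for all $m\geq[K:F]$.
The last assertion follows from Lemma \ref{lem:simple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
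By Lemma \ref{lem:Kummer}(1), condition (\ref{eq:bound}) says that $\rho_{F,p}\leq f$ for all $p$, and it implies (F2).
If it holds and (F1) fails, then $\liminf f(m)/m\geq\liminf\rho_{F,2}(m)/m>0$ by Theorem \ref{thm:gap}.
Conversely, suppose that $f(m)\geq\varepsilon m$ for all $m\geq m_0$, where $\varepsilon>0$.
Apply Theorem \ref{thm:growth}(1) to the admissible function that equals $0$ for $m<m_0$ and $\varepsilon m$ for $m\geq m_0$.
\end{proof}

\begin{Remark}
Theorem \ref{thm:gap} does not extend to arbitrary profinite groups.
Let $H\leq A_5^k$ have index $m$, and put $H_i=(H\cap A_5^i)/(H\cap A_5^{i-1})\leq A_5$.
Then $m=\prod_i(A_5:H_i)$ and $r_p(H)\leq\sum_ir_p(H_i)$.
Each $H_i$ either equals the perfect group $A_5$, or has index at least $5$ and $r_p(H_i)\leq2$. So $r_p(H)\leq2\log_5m$.
Thus the growth in $A_5^{\aleph_0}$ is at most logarithmic, although this group has infinitely many open subgroups of index $5$.
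\end{Remark}

\begin{Remark}
In the last assertion of Theorem \ref{thm:gap}, the prime $2$ cannot be replaced by any odd prime $p$.
Take a non-abelian finite simple group $S$ of order prime to $p$, namely one of ${\rm Sz}(8)$, ${\rm PSL}_2(7)$ and $A_5$.
By the Schur--Zassenhaus theorem, the universal Frattini cover of $S^{\aleph_0}$ has order prime to $p$.
So the field constructed from it in \cite[Prop.~4.4]{FehmJahnke}, which satisfies (F2) but not (F1), has $\rho_{F,p}=0$.
\end{Remark}

\section{Fields of arbitrary growth}
\label{sec:growth}

\noindent
For Theorem \ref{thm:growth}(2) we have to show that $\rho_{F,p}(m)/m$ cannot decrease by much.
Let $G_K(p)={\rm Gal}(K(p)/K)$ denote the maximal pro-$p$ quotient of $G_K$.
We use the elementary type theorem \cite[Thm.~1.3]{Pstragowski} in the following form.
It is obtained from the inductive description in \cite[Def.~1.2]{Pstragowski} by collecting the semidirect products with $\Z_p$ that are formed last.

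\begin{Fact}[Pstr\k{a}gowski]\label{fact:ETC}
Let $K$ be a field that contains a primitive $p$-th root of unity and has $d_p(K)<\infty$. Then $G_K(p)\cong\Z_p^s\rtimes H$ for some $s\geq0$,
where $H$ is procyclic, or the maximal pro-$p$ Galois group of a finite extension of $\Q_p(\mu_p)$,
or a free pro-$p$ product of two non-trivial groups.
\end{Fact}

\begin{Lemma}\label{lem:amplify}
Let $K/F$ be finite with $\mu_q\subseteq K$, and let $k$ be a power of $p$.
Then $K$ has an extension $K'$ of degree at most $k$ with $d_p(K')\geq\frac k2(d_p(K)-d_p(F)-3)$.
\end{Lemma}

\begin{proof}
Write $G_K(p)=\Z_p^s\rtimes H$ as in Fact \ref{fact:ETC}, and let $L\subseteq K(p)$ be the fixed field of $\Z_p^s$.
Then $G_L(p)=\Z_p^s$ and $d_p(L)=s$. The $\F_p$-cohomology of $\Z_p^s$ is an exterior algebra, and inflation $H^2(G_L(p),\F_p)\to H^2(G_L,\F_p)$ is injective.
So independent classes in $H^1(G_L,\F_p)$ have non-zero cup product.
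The Kummer classes of $a$ and $1-a$ always have cup product zero, so Lemma \ref{lem:nonrigid} shows that $s\leq d_p(F)+1$.
Thus $h=r_p(H)$ satisfies $h-2\geq d_p(K)-d_p(F)-3$.
It now suffices to find an open subgroup $U\leq H$ of index at most $k$ with $r_p(U)\geq\frac k2(h-2)$, and to let $G_{K'}$ be its preimage in $G_K$.

If $h\leq2$, take $U=H$.
If $H$ belongs to a $p$-adic field, then $h-2$ is the degree of that field over $\Q_p$, so any $U$ of index $k$ has $r_p(U)=k(h-2)+2$.
Finally, let $H=H_1*H_2$ with $r=r_p(H_1)\geq h/2$ and $H_2\neq1$.
The fixed field of $H_2$ in $K(p)$ contains $\mu_q$ and an element $a$ that is not a $p$-th power.
All $X^{p^j}-a$ are irreducible over it \cite[Ch.~VI Thm.~9.1]{Lang}, so $H_2$ is infinite and has a quotient $Q$ of order $k$.
Then $H$ maps onto the regular wreath product $(\Z/p\Z)^r\wr Q$. The preimage $U$ of the base group has index $k$ and $r_p(U)\geq kr$.
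\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}(2)]
Write $\rho=\rho_{F,p}$. If $\rho$ takes the value $\infty$, let $f$ be constant with value $\infty$. Otherwise put
$$
 f(m)=m\cdot\max_{j\leq m}\frac{\rho(j)}j.
$$
This function is admissible, and $\rho\leq f$. With $b=d_p(F)+4$, we claim that
$$
 \frac{\rho(m)}m\geq\frac{\rho(j)-b}{2p^2j}\quad\mbox{for all }j\leq m.
$$
This is clear if $\rho(j)\leq b$ or $m<pj$. In the remaining case choose $E$ with $[E:F]\leq j$ and $d_p(E)=\rho(j)$, and put $K=E(\mu_q)$.
Then $[K:F]\leq pj$, and $d_p(K)\geq\rho(j)-1$ by Lemma \ref{lem:Kummer}.
Let $k$ be the largest power of $p$ with $kpj\leq m$. Then $k>m/(p^2j)$, and Lemma \ref{lem:amplify} gives $\rho(m)\geq\frac k2(\rho(j)-b)$, which proves the claim.

It follows that $f(m)\leq2p^2\rho(m)+bm$. By Theorem \ref{thm:gap}, the last term is at most a constant multiple of $\rho(m)$ for large $m$.
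\end{proof}

\section{Positive characteristic}
\label{sec:char}

\noindent
Over a perfect field of characteristic $\ell>0$, power classes do not detect cyclic extensions of degree $\ell$.
For instance, Fact \ref{fact:LvdD} gives a perfect field $F\supseteq\overline{\F}_\ell$ with $G_F$ free pro-$\ell$ of infinite rank,
and all finite extensions of this unbounded field have divisible multiplicative group.
We therefore redefine
$$
 d_\ell(E)=\dim_{\F_\ell}E/\{x^\ell-x:x\in E\}=r_\ell(G_E).
$$
Accordingly, we read (F2) as the finiteness of all $d_p(E)$, and (\ref{eq:bound}) as the condition $d_p(E)\leq f([E:F])$ for all $p$ and all finite $E/F$.

\begin{Proposition}
With these conventions, Theorems \ref{thm:threshold}, \ref{thm:gap} and \ref{thm:growth} hold for perfect fields of characteristic $\ell$.
\end{Proposition}

\begin{proof}
In the constructions, apply Fact \ref{fact:LvdD} to $\overline{\F}_\ell$ in place of $\mathbb{C}$. Then again $d_p(E)=r_p(G_E)$ for all $p$.
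The proof of Lemma \ref{lem:simple} is unchanged.
For $p\neq\ell$, so are the arguments of Sections \ref{sec:gap} and \ref{sec:growth}, which only need $F$ to be perfect of characteristic different from $p$.
For $p=\ell$, the group $G_K(p)$ is free pro-$p$ \cite[Ch.~II \S2.2]{Serre}.
So if $d_p(K)\geq2$, then $K$ has a $\Z_p$-extension, and Schreier's formula gives $d_p(K_j)=1+p^j(d_p(K)-1)$ for its layers.
This yields Proposition \ref{prop:tower} and Lemma \ref{lem:amplify} for $p=\ell$, with no condition on roots of unity, and the theorems follow as before.
\end{proof}

\end{document}
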